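\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inrad}{inrad}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}

\title[A sharp star-shapedness condition]
{A sharp star-shapedness condition for critical points and level sets of semilinear equations in planar domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
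Let $u$ be a positive solution of
\[
-\Delta u=f(u)\quad\text{in }\Omega\subset\R^2,\qquad u=0\quad\text{on }\partial\Omega,
\]
with maximum $M$, and let $L(m)$ be the half-length of the one-dimensional solution with maximum $m$. Assume that $f$ is positive and $L$ is nondecreasing on $(0,M]$; the latter holds whenever $f(t)/t$ is nonincreasing. We prove that if $\Omega$ is star-shaped with respect to a disk of radius larger than $L(M)$ centered at a critical point of $u$, then this critical point is unique and nondegenerate, and all superlevel sets of $u$ are star-shaped. Every smooth bounded convex domain satisfies the condition. For these nonlinearities we thus obtain star-shaped superlevel sets in convex planar domains with no symmetry assumption.
\vskip0.2cm
For the torsion function, $L(M)=\sqrt{2M}$, and we show that Steinerberger's Hessian estimate holds with universal constants on all domains satisfying the condition, convex or not. The radius is optimal: for every $\delta>0$, each of the conclusions fails if $\sqrt{2M}$ is replaced by $(1-\delta)\sqrt{2M}$.
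\end{abstract}

\maketitle

\section{Introduction and main results}

This paper concerns the shape of solutions of the Dirichlet problem
\begin{equation}\label{eq}
\begin{cases}
-\Delta u=f(u),\quad u>0&\text{in }\Omega,\\[1mm]
u=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where $\Omega\subset\R^2$ is a smooth bounded domain. The model case is $f\equiv1$, for which $u$ is the torsion function. One would like to know which domains force $u$ to have a single nondegenerate peak, and what can then be said about the superlevel sets $\{u>c\}$.

Most positive results require convexity or symmetry. On convex domains the superlevel sets are convex for the torsion function \cite{ML}, and for other nonlinearities admitting a concavifying transformation \cite{Ken,BMS}. Lions \cite{Lions} conjectured that this holds for general $f$. The conjecture was disproved by Hamel, Nadirashvili and Sire \cite{HNS}, and Zhang \cite{Zhang} showed that it fails even for minimal solutions with $f(u)=e^u$. On the other hand, semistable solutions in convex planar domains have a unique critical point, by Cabr\'e and Chanillo \cite{CC} and De Regibus, Grossi and Mukherjee \cite{DGM}; see \cite{BDG} for perturbations of convex domains. For the torsion function the nondegeneracy of the peak is quantitative.

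\vskip0.2cm
\noindent\textbf{Theorem A (Steinerberger \cite{Ste}).} \emph{There are universal constants $c_1,c_2>0$ such that the torsion function $u$ of any bounded convex planar domain $\Omega$ satisfies, at its maximum point $z_0$,}
\begin{equation}\label{stein}
\lambda_{\max}\bigl(D^2u(z_0)\bigr)\le-c_1\exp\Bigl(-c_2\frac{\diam(\Omega)}{\inrad(\Omega)}\Bigr).
\end{equation}
\vskip0.2cm

Steinerberger asked \textbf{\textit{whether \eqref{stein} survives without convexity}}. Counterexamples were given by Chen and Luo \cite{CL} in domains with a hole, and by Liang, Luo and Wang \cite{LLW} in smooth star-shaped domains; see also Edwards, Lundberg and Ramachandran \cite{ELR}.

A second question concerns star-shapedness. The superlevel sets are star-shaped if $\Omega$ is symmetric and convex in two orthogonal directions, by Gidas, Ni and Nirenberg \cite{GNN}. Gladiali and Grossi \cite{GG} record the expectation that this remains true in convex domains without symmetry, and ask \textbf{\textit{whether star-shapedness of the domain is enough}}. They show that it is not, and that the torsion function of a star-shaped domain can have arbitrarily many maxima. The domains of \cite{LLW} give doubly symmetric counterexamples.

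We show that both questions have a positive answer once star-shapedness is measured on the correct scale, and we determine that scale exactly. Throughout, $f$ is locally H\"older continuous on $[0,\infty)$ and of class $C^2$ on $(0,\infty)$, and $u\in C^2(\overline\Omega)$ solves \eqref{eq}. We put $M:=\max u$ and \emph{always assume that $f>0$ on $(0,M]$}. Define
\[
F(s):=\int_0^sf(r)\,dr,\qquad
L(m):=\int_0^m\frac{ds}{\sqrt{2\bigl(F(m)-F(s)\bigr)}}.
\]
Thus $L(m)$ is the first positive zero of the solution of $-U''=f(U)$ with $U(0)=m$ and $U'(0)=0$. Let $\nu$ be the outer unit normal of $\Omega$. We consider two conditions:
\begin{enumerate}[leftmargin=1.3cm]
\item[(H)] $L$ is nondecreasing on $(0,M]$;
\item[(S)] there is a critical point $z_0$ of $u$ such that
\[
(z-z_0)\cdot\nu(z)>L(M)\quad\text{for every }z\in\partial\Omega.
\]
\end{enumerate}
Since
\[
L(m)=\int_0^1\Bigl(2\int_\sigma^1\frac{f(mr)}m\,dr\Bigr)^{-1/2}d\sigma,
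\]
condition (H) holds whenever $f(t)/t$ is nonincreasing. This covers the torsion function, the first eigenfunction, and all concave or nonincreasing $f$. It also holds for $f(u)=\lambda e^u$ when $M\le1.18$. Condition (S) says that $\Omega$ is star-shaped with respect to a disk about $z_0$ of radius larger than $L(M)$. It puts no restriction on the curvature of $\partial\Omega$. The critical radius is $\sqrt{2M}$ for the torsion function and $\pi/(2\sqrt{\lambda_1(\Omega)})$ for the first eigenfunction.

\begin{Thm}\label{Thm1}
Assume {\rm(H)} and {\rm(S)}. Then $z_0$ is the only critical point of $u$, and $D^2u(z_0)$ is negative definite. Moreover,
\begin{equation}\label{star}
(z_0-z)\cdot\nabla u(z)>\bigl(L(M)-L(u(z))\bigr)\,|\nabla u(z)|
\quad\text{for all }z\in\Omega\setminus\{z_0\}.
\end{equation}
In particular, $u$ is strictly decreasing along every ray from $z_0$. For $0<c<M$, the set $\{u>c\}$ is star-shaped with respect to every point within distance $L(M)-L(c)$ of $z_0$.
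\end{Thm}

\begin{Cor}\label{Cor-convex}
If $\Omega$ is convex, then {\rm(S)} holds. Hence, under {\rm(H)}, all superlevel sets of $u$ are star-shaped with respect to the maximum point.
\end{Cor}

\begin{Rem}
For convex domains the new information is the star-shapedness. Convexity of the superlevel sets should not be expected, since the examples of \cite{Zhang} are built from the increasing branch of $L$. The proof of \eqref{star} uses {\rm(H)} only through the uniqueness of the critical point. So in the setting of \cite{CC}, with no monotonicity of $L$, the set $\{u>c\}$ is star-shaped whenever $L(c)\le L(M)$. We do not know whether {\rm(H)} can be dropped from Corollary \ref{Cor-convex} altogether.
\end{Rem}

The same condition restores Steinerberger's estimate.

\begin{Thm}\label{Thm2}
There are universal constants $c_1,c_2>0$ such that \eqref{stein} holds for every smooth bounded planar domain whose torsion function satisfies {\rm(S)}.
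\end{Thm}

Condition (S) involves the solution only through $z_0$ and $M$, and it can be verified from the geometry alone. Here are three instances.

\begin{Cor}\label{Cor-geom}
The torsion function of $\Omega$ satisfies {\rm(S)}, and hence the conclusions of Theorems \ref{Thm1} and \ref{Thm2}, in each of the following cases:
\begin{enumerate}[label={\rm(\alph*)}]
\item $z\cdot\nu\ge\rho>0$ on $\partial\Omega$, $|\Omega|<2\pi\rho^2$, and $\Omega$ is invariant under a nontrivial rotation about the origin;
\item $z\cdot\nu\ge\rho>0$ on $\partial\Omega$, and $\Omega\subset B_{6\rho/5}$;
\item $\partial\Omega$ is sufficiently $C^1$-close to the boundary of a given smooth bounded convex domain.
\end{enumerate}
\end{Cor}

Finally, the radius in (S) cannot be lowered for any of our conclusions.

\begin{Thm}\label{Thm3}
For every $\delta\in(0,1)$ there are smooth bounded domains $\Omega_0$ and $\Omega_1$, with torsion functions $u_0$ and $u_1$, such that
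\[
(z-z_0)\cdot\nu>(1-\delta)\sqrt{2\max u_\beta}\quad\text{on }\partial\Omega_\beta
\]
for $\beta=0,1$ and every critical point $z_0$ of $u_\beta$, and such that:
\begin{enumerate}[label={\rm(\roman*)}]
\item $\lambda_{\max}(D^2u_0)=0$ at the unique maximum point of $u_0$;
\item $u_1$ has two global maximum points and a disconnected superlevel set.
\end{enumerate}
\end{Thm}

The main obstacle is that the usual tools need a convex boundary. The method of \cite{CC} uses that each directional derivative of $u$ vanishes only twice on $\partial\Omega$. Under (S) it may vanish any number of times. For star-shapedness there is an obstacle even in convex domains. The natural quantity $\zeta=(z_0-z)\cdot\nabla u$ satisfies $\Delta\zeta+f'(u)\zeta=2f(u)>0$, which is the wrong sign for a lower bound.

We get around both by comparing $u$, at each point, with a one-dimensional solution having the same value and slope. The position of the crest of this solution, combined with a directional derivative of $u$, is a generalized analytic function. Condition (S) makes its winding number equal to one, and this gives uniqueness and nondegeneracy. The position $K$ of the zero of the one-dimensional solution satisfies an elliptic equation with no zeroth order term. The minimum principle for $K$ gives \eqref{star}, and the Harnack inequality for $K-L(M)$ gives \eqref{stein}.

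Matching a solution pointwise with a family of model solutions and then counting indices is an idea of G\'alvez and Mira \cite{GM,Mira}. It was recently used for the Lane--Emden equation in convex domains in \cite{CLPZZ,BCDT}. The $P$-function argument of Lemma \ref{lem-convex} is classical \cite{Sperb}, the equation for the angle of the gradient can be found in \cite{HN}, and the examples in Theorem \ref{Thm3} follow the construction of \cite{GG}.

\vskip0.2cm
Section \ref{sec2} collects the basic identities. Theorem \ref{Thm1} and the two corollaries are proved in Section \ref{sec3}, and Theorem \ref{Thm2} in Section \ref{sec4}. The examples and one lemma on holomorphic functions are left to the appendices.

\vskip0.2cm
We write $z=(x,y)=x+iy$ and $B_r=B_r(0)$, and $J$ denotes the rotation by $\pi/2$. By interior regularity, $u\in C^3(\Omega)$. By Hopf's lemma, $\nabla u=-|\nabla u|\nu\ne0$ on $\partial\Omega$. If a bounded open set with $C^1$ boundary satisfies $(z-z_1)\cdot\nu>0$ on its boundary, then rays from $z_1$ can leave it but never enter it. Such a set therefore contains $z_1$, is star-shaped with respect to $z_1$, and is bounded by a Jordan curve.

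\section{Preliminaries and comparison with one-dimensional solutions}\label{sec2}

In this section we introduce the two auxiliary functions on which the proofs rest, and we verify (S) for convex domains.

\subsection{Results on one-dimensional solutions}
For $0\le s\le M$ and $E>F(s)$, set
\[
T(s,E):=\int_0^s\frac{dr}{\sqrt{2\bigl(E-F(r)\bigr)}}.
\]
For $s>0$ we have
\begin{equation}\label{T}
T_s=\frac1{\sqrt{2(E-F(s))}},\qquad T_E<0,\qquad T(s,E)<L(s).
\end{equation}

Fix $M'>M$ such that $f>0$ on $(0,M']$. For $0<m<M'$, let $U_m$ solve $-U''=f(U)$ with $U(0)=m$, $U'(0)=0$. It is even, positive and strictly concave on $(-L(m),L(m))$. Given $s\in(0,M]$ and $p\in\R$, write
\[
E=E(s,p):=\tfrac12p^2+F(s).
\]
If $E<F(M')$ and $m=F^{-1}(E)$, there is a unique $t=Y^0(s,p)$ in $(-L(m),L(m))$ with $(U_m(t),U_m'(t))=(s,p)$. Thus $-Y^0$ is the time at which the orbit through $(s,p)$ meets the axis $\{p=0\}$. The crossing is transversal because $f(m)>0$. Hence $Y^0$ is of class $C^2$, and
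\begin{equation}\label{Y0-axis}
Y^0(s,0)=0,\qquad Y^0_p(s,0)=-\frac1{f(s)}.
\end{equation}
With $\gamma_0:=L\circ F^{-1}$ we have
\begin{equation}\label{Y0}
Y^0(s,p)=-\sgn(p)\bigl(\gamma_0(E)-T(s,E)\bigr)\quad\text{for }p\ne0.
\end{equation}
In particular, $\gamma_0$ is of class $C^2$ on $(0,F(M'))$.

In a nonconvex domain the gradient of $u$ may be large, so we must also deal with large energies $E$. We do so by truncating $\gamma_0$.

\begin{Lem}\label{lem-Y}
Assume {\rm(H)} and let $\eps>0$. There is a continuous function $Y$ on $([0,M]\times\R)\setminus\{(0,0)\}$, locally of class $C^{1,1}$ on $(0,M]\times\R$, such that
\begin{equation}\label{Y}
Y(s,0)=0,\qquad pY_s-f(s)Y_p=1,\qquad Y_p<0\qquad\text{on }(0,M]\times\R,
\end{equation}
and $|Y(0,p)|\le L(M)+\eps$ for all $p\neq0$.
\end{Lem}

\begin{proof}
By (H), $\gamma_0'\ge0$ on $(0,F(M)]$. Extend $\gamma_0$ from this interval to a nondecreasing function $\gamma\in C^{1,1}_{\rm loc}(0,\infty)$ with $0<\gamma\le L(M)+\eps$, by letting the derivative decrease linearly to zero on a short interval. Put $Y(s,0):=0$ and
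\[
Y(s,p):=-\sgn(p)\bigl(\gamma(E)-T(s,E)\bigr)\quad\text{for }p\neq0 .
\]
Then $|Y(0,p)|=\gamma(p^2/2)\le L(M)+\eps$. The vector field $p\partial_s-f(s)\partial_p$ annihilates $E$. So for $s>0$ and $p\ne0$, \eqref{T} gives
\[
pY_s-fY_p=|p|\,T_s=1,\qquad Y_p=-|p|\bigl(\gamma'(E)-T_E\bigr)<0 .
\]
Near the axis $\{p=0\}$ we have $Y-Y^0=-\sgn(p)\,(\gamma-\gamma_0)(E)$. The function $(\gamma-\gamma_0)(E(s,p))$ is of class $C^{1,1}$, and it vanishes together with its gradient when $p=0$ and $s\le M$. Hence $Y$ is of class $C^{1,1}$ across the axis, and there \eqref{Y} follows from \eqref{Y0-axis}.
\end{proof}

\begin{Lem}\label{lem-W}
With $Y$ as in Lemma \ref{lem-Y}, define in $\Omega$
\begin{equation}\label{W}
\xi:=y-Y(u,u_y),\qquad\chi:=-Y_p(u,u_y)>0,\qquad W:=\xi+i\chi u_x .
\end{equation}
Then $W$ is locally Lipschitz, and
\begin{equation}\label{CR}
\xi_x=\chi u_{xy}-Y_s\,u_x,\qquad \xi_y=-\chi u_{xx}.
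\end{equation}
On each compact subset of $\Omega$ there is a constant $C$ such that $|W_{\bar z}|\le C|W|$ a.e.
\end{Lem}

\begin{proof}
The function $\xi$ is of class $C^1$, and $\chi$ is locally Lipschitz. The first identity in \eqref{CR} is the chain rule. For the second, the equation and \eqref{Y} give
\[
\xi_y=1-Y_su_y+Y_p\bigl(u_{xx}+f(u)\bigr)=Y_pu_{xx}.
\]
Therefore
\[
2W_{\bar z}=W_x+iW_y=(-Y_s-\chi_y+i\chi_x)\,u_x\quad\text{a.e.},
\]
and $|u_x|\le|W|/\chi$.
\end{proof}

We shall apply the classical similarity principle \cite{Vekua} in the following form.

\begin{Lem}\label{lem-sim}
Let $G\subset\mathbb C$ be a bounded domain, and let $W$ be locally Lipschitz in $G$ with $|W_{\bar z}|\le C|W|$ a.e. Then $W=e^g\Phi$, where $g$ is continuous and $\Phi$ is holomorphic in $G$.
\end{Lem}

\subsection{Results on the energy and the angle of the gradient}
On the set where $\nabla u\neq0$, put
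\[
q:=|\nabla u|,\qquad n:=-\frac{\nabla u}q=(\cos\theta,\sin\theta),\qquad\tau:=Jn,\qquad P:=\tfrac12q^2+F(u).
\]
The angle $\theta$ is defined locally, and $\nabla\theta$ globally. Taking the curl and the divergence of $\nabla u=-qn$, we find $\partial_\tau q=q\,\partial_n\theta$ and $\partial_nq=f(u)-q\,\partial_\tau\theta$. Hence $\partial_\tau P=q^2\partial_n\theta$ and $\partial_nP=-q^2\partial_\tau\theta$, that is,
\begin{equation}\label{Ptheta}
\nabla P=q^2J\nabla\theta .
\end{equation}
It follows that
\begin{equation}\label{div}
\dv(q^2\nabla\theta)=0,\qquad\dv(q^{-2}\nabla P)=0 .
\end{equation}
Our second auxiliary function is
\begin{equation}\label{K}
K(z):=z\cdot n+T(u,P).
\end{equation}
The one-dimensional solution that has the same value and gradient as $u$ at $z$ vanishes on the line with normal $n$ at signed distance $K(z)$ from the origin.

\begin{Lem}\label{lem-K}
Let $a:=z\cdot\tau$ and $b:=-q^2T_E(u,P)>0$. In $\Omega\cap\{\nabla u\ne0\}$ we have
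\begin{equation}\label{gradK}
|\nabla K|=\sqrt{a^2+b^2}\,|\nabla\theta|
\end{equation}
and
\begin{equation}\label{lapK}
|\Delta K|\le\frac{|\nabla a|+|\nabla b|+2|a|\,|\nabla q|/q}{\sqrt{a^2+b^2}}\;|\nabla K| .
\end{equation}
\end{Lem}

\begin{proof}
We have $\nabla(z\cdot n)=n+a\nabla\theta$, while $T_s(u,P)\nabla u=-n$ by \eqref{T}. Together with \eqref{Ptheta}, this gives
\[
\nabla K=a\nabla\theta-bJ\nabla\theta ,
\]
and \eqref{gradK} follows. Since $J\nabla\theta$ is divergence free,
\[
\Delta K=\nabla a\cdot\nabla\theta-\nabla b\cdot J\nabla\theta+a\Delta\theta .
\]
By \eqref{div}, $\Delta\theta=-2\nabla q\cdot\nabla\theta/q$. This proves \eqref{lapK}.
\end{proof}

\begin{Lem}\label{lem-convex}
If $\Omega$ is convex and $u(z_0)=M$, then $(z-z_0)\cdot\nu>L(M)$ on $\partial\Omega$.
\end{Lem}

\begin{proof}
On $\partial\Omega$ we have $n=\nu$, and $\partial_\tau\theta\ge0$ is the curvature. Hence $\partial_\nu P\le0$. Suppose that $P$ attains its maximum over $\overline\Omega$ at a point where $\nabla u\ne0$. By \eqref{div}, the strong maximum principle and Hopf's lemma, $P$ is constant on an open set. By \eqref{Ptheta}, some directional derivative $\partial_eu$ then vanishes on an open set. Unique continuation for $\Delta+f'(u)$ gives $\partial_eu\equiv0$, which is absurd.

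So the maximum of $P$ is attained only at critical points of $u$. It equals $F(M)$, and $P<F(M)$ wherever $u<M$. In other words, $|\nabla T(u,F(M))|<1$ on $\{u<M\}$. The function $T(u,F(M))$ vanishes on $\partial\Omega$ and tends to $L(M)$ as $u\to M$. Hence $\dist(z_0,\partial\Omega)>L(M)$. By convexity, $(z-z_0)\cdot\nu\ge\dist(z_0,\partial\Omega)$ on $\partial\Omega$.
\end{proof}

\section{Uniqueness of the critical point and proof of Theorem \ref{Thm1}}\label{sec3}

Proposition \ref{prop-unique} below counts the critical points on a line through $z_0$. Proposition \ref{prop-K} then gives the lower bound for $K$. In both we take $z_0=0$.

\begin{Prop}\label{prop-unique}
Assume {\rm(H)} and {\rm(S)}. Then the origin is the only critical point of $u$ on the $x$-axis, and $D^2u(0)e_1\ne0$.
\end{Prop}

\begin{proof}
Choose $\eps>0$ such that $z\cdot\nu>L(M)+\eps$ on $\partial\Omega$, and define $W$ by \eqref{W}. We claim that, for small $\delta>0$,
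\begin{equation}\label{collar}
\xi\,u_y<0\quad\text{at every point where }0<u\le\delta\text{ and }u_x=0 .
\end{equation}
Otherwise there are points $z_j\to\bar z\in\partial\Omega$ at which $u_x=0$ and $\xi u_y\ge0$. Then $\nu(\bar z)=\pm e_2$ and $\mp u_y(\bar z)>0$. Since $Y$ is continuous at $(0,u_y(\bar z))$,
\[
\lim_{j\to\infty}\bigl(\pm\xi(z_j)\bigr)\ge\bar z\cdot\nu(\bar z)-L(M)-\eps>0 .
\]
So $\xi u_y<0$ at $z_j$ for large $j$, a contradiction.

Take $\delta$ so small that, in addition, $\Gamma:=\{u=\delta\}$ is a regular Jordan curve bounding $\{u>\delta\}$. For $t\in[0,1]$ consider
\[
W_t:=(1-t)W+t(-u_y+iu_x).
\]
The imaginary part of $W_t$ vanishes only where $u_x=0$. At such points of $\{0<u\le\delta\}$, the real part is nonzero by \eqref{collar}. Thus $W$ has no zeros in $\{0<u\le\delta\}$, and its winding number along $\Gamma$ equals that of $-u_y+iu_x=-iq\,e^{i\theta}$. Since $e^{i\theta}$ is the outer normal of $\Gamma$, this number is one.

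By Lemmas \ref{lem-W} and \ref{lem-sim}, $W=e^g\Phi$ in a neighborhood of $\{u\ge\delta\}$. The argument principle shows that $\Phi$ has exactly one zero in $\{u>\delta\}$, and that this zero is simple.

Because $Y(s,0)=0$, every critical point of $u$ on the $x$-axis is a zero of $W$. Hence the origin is the only one. As the zero is simple, $|W(z)|\ge c|z|$ near the origin for some $c>0$. On the other hand, \eqref{CR} and $u_x(0)=0$ give
\[
W(x,0)=\chi(0)\bigl(u_{xy}(0)+iu_{xx}(0)\bigr)x+o(|x|).
\]
Therefore $D^2u(0)e_1\ne0$.
\end{proof}

\begin{Prop}\label{prop-K}
Assume {\rm(S)}, and assume that the origin is the only critical point of $u$. Then
\begin{equation}\label{K>L}
K>L(M)\quad\text{in }\Omega\setminus\{0\}.
\end{equation}
\end{Prop}

\begin{proof}
The function $K$ is of class $C^2$ in $\Omega\setminus\{0\}$ and continuous up to $\partial\Omega$, where $K=z\cdot\nu>L(M)$. Since $u(0)=M$, \eqref{Y0} and \eqref{Y0-axis} give
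\[
T(u,P)=\gamma_0(P)+Y^0(u,q)\to L(M)\quad\text{as }z\to0 .
\]
So $K$ extends continuously to $\overline\Omega$, with $K(0)=L(M)$.

If \eqref{K>L} failed, $K$ would attain its minimum over $\overline\Omega$ at a point of $\Omega\setminus\{0\}$. By \eqref{lapK}, $K$ solves an equation $\Delta K+\mathbf b\cdot\nabla K=0$ with $\mathbf b$ locally bounded in the connected set $\Omega\setminus\{0\}$. The strong maximum principle would make $K$ constant. This contradicts $K(0)<K|_{\partial\Omega}$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{Thm1}]
The hypotheses are invariant under rotations about $z_0=0$. So Proposition \ref{prop-unique} applies to every line through the origin. Hence the origin is the only critical point, and $D^2u(0)$ has trivial kernel. The origin must then be the maximum point, so $D^2u(0)$ is negative definite. By Proposition \ref{prop-K} and \eqref{T},
\[
z\cdot n>L(M)-T(u,P)>L(M)-L(u)\quad\text{in }\Omega\setminus\{0\},
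\]
which is \eqref{star}. The right-hand side is nonnegative by (H). Since $n$ is the outer normal of $\{u>c\}$, the remaining assertions follow.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{Cor-convex}]
Combine Lemma \ref{lem-convex} with Theorem \ref{Thm1}.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{Cor-geom}]
(a) By symmetry, $\nabla u(0)=0$. Talenti's inequality \cite{Tal} gives $M\le|\Omega|/(4\pi)$, so $\sqrt{2M}<\rho$.

(b) We may take $\rho=1$, so that $B_1\subset\Omega\subset B_{6/5}$. The function $H:=u-(1-|z|^2)/4$ is harmonic, and $0\le H\le0.11$ by the maximum principle. Thus $M\le0.36$ and $\sqrt{2M}<0.85$. A harmonic function in $B_1$ with values in an interval of length $\ell$ has gradient at most $2\ell/\bigl(\pi(1-|z|^2)\bigr)$. On the circle $|z|=0.15$ we get
\[
|\nabla H|<0.072<|z|/2,
\]
so $z\cdot\nabla u<0$ there. Hence $u$ has a local maximum point $z_0\in B_{0.15}$, and $(z-z_0)\cdot\nu>0.85$ on $\partial\Omega$.

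(c) Let $D$ be the convex domain, with the maximum point of its torsion function at the origin. Suppose that $\partial\Omega_j\to\partial D$ in $C^1$. Then $(1-\delta_j)D\subset\Omega_j\subset(1+\delta_j)D$ with $\delta_j\to0$. By comparison, the torsion functions, extended by zero, converge uniformly. So their maxima converge, and their maximum points tend to the origin. The strict inequality of Lemma \ref{lem-convex} therefore persists for large $j$.
\end{proof}

\section{The Hessian estimate and proof of Theorem \ref{Thm2}}\label{sec4}

In this section $f\equiv1$, (S) holds, and $c,C$ denote positive universal constants. Lemma \ref{lem-local} shows that if the Hessian is almost degenerate, then \eqref{K>L} is almost an equality at one point. Lemma \ref{lem-harnack} propagates this along a level curve, which then has to be nearly straight over a long distance.

The scaling $u\mapsto\lambda^{-2}u(\lambda\,\cdot)$ preserves (S) and \eqref{stein}. By Theorem \ref{Thm1}, we may therefore assume that
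\[
z_0=0,\qquad M=\tfrac12,\qquad
D^2u(0)=\begin{pmatrix}-\alpha&0\\0&-(1-\alpha)\end{pmatrix},\qquad0<\alpha\le\tfrac12 .
\]
Then $L(M)=1$ and $B_1\subset\Omega$. Since $T(s,E)=\sqrt{2E}-\sqrt{2(E-s)}$, Proposition \ref{prop-K} reads
\begin{equation}\label{Ktorsion}
K=z\cdot n+\sqrt{2P}-q>1\quad\text{in }\Omega\setminus\{0\},\qquad P=u+\tfrac12q^2 .
\end{equation}

We need a variant of Carath\'eodory's inequality, which is proved in Appendix \ref{appB}.

\begin{Lem}\label{lem-cara}
Let $w$ be holomorphic in $B_{2r}$, and put $\mu(t):=\max_{|z|\le t}|w|$. If
\begin{equation}\label{almost}
\re w(z)\ge-\tfrac12\,\mu(|z|)\quad\text{for all }z\in B_{2r},
\end{equation}
then $\mu(r)\le C|w(0)|$.
\end{Lem}

\begin{Lem}\label{lem-local}
There are universal constants $r_0\in(0,\frac14]$ and $\alpha_0>0$ such that, if $\alpha\le\alpha_0$, then at the point $z_*:=(0,r_0)$ we have
\[
u\ge\tfrac14,\qquad q\ge\tfrac34r_0,\qquad K-1\le C\alpha\le\tfrac12 .
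\]
\end{Lem}

\begin{proof}
Since $0\le u\le\frac12$ in $B_1$, interior estimates give $q\le C|z|$ in $B_{1/2}$. Fix a universal $r_0\le\frac14$ such that $q\le\frac13$ in $B_{2r_0}$. The function
\[
\eta:=\frac{1-y^2}2-u
\]
is harmonic, and it vanishes at the origin together with its gradient. Hence $w:=(\eta_x-i\eta_y)/z$ is holomorphic, with $w(0)=\alpha$. From $\nabla u=-(\eta_x,\,y+\eta_y)$ we compute
\[
-z\cdot\nabla u-q^2=|z|^2\re w-|\nabla\eta|^2,\qquad
\tfrac12-P=\eta-y\eta_y-\tfrac12|\nabla\eta|^2 .
\]
Multiplying \eqref{Ktorsion} by $q$ and using $\sqrt{2P}\le\frac12+P$, we get
\[
-z\cdot\nabla u-q^2\ge q\bigl(\tfrac12-P\bigr).
\]
Consequently $|z|^2\re w\ge q(\eta-y\eta_y)$ in $B_{2r_0}$. Moreover,
\[
|\nabla\eta|\le|z|\,\mu(|z|),\qquad|\eta|\le\tfrac12|z|^2\mu(|z|).
\]
As $q\le\frac13$, we obtain \eqref{almost} in $B_{2r_0}$. Lemma \ref{lem-cara} gives $\mu(r_0)\le C\alpha$, and so
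\[
u(z_*)=\frac{1-r_0^2}2+O(\alpha),\qquad\nabla u(z_*)=(0,-r_0)+O(\alpha).
\]
For small $\alpha$ it follows that $z\cdot n=r_0+O(\alpha)$, $q=r_0+O(\alpha)$ and $2P=1+O(\alpha)$ at $z_*$. This proves the lemma.
\end{proof}

\begin{Lem}\label{lem-harnack}
At every point of $\Omega$ where $u\ge\frac14$, $q\ge\frac12r_0$ and $K\le2$, we have
\begin{equation}\label{harnack}
|\nabla K|+|\nabla\theta|+|\nabla P|\le C(K-1).
\end{equation}
\end{Lem}

\begin{proof}
Let $z_1$ be such a point. We first bound its distance to the boundary from below. For $\bar z\in\partial\Omega$, the ray $\{t\bar z:t>1\}$ does not meet $\overline\Omega$. Let $\omega$ be the harmonic measure of $\partial B_{1/2}(\bar z)$ in the slit disk $B_{1/2}(\bar z)\setminus\{t\bar z:t\ge1\}$. By comparison,
\[
u\le\tfrac12\omega+\tfrac14\bigl(\tfrac14-|z-\bar z|^2\bigr)\le\tfrac12\omega+\tfrac1{16}\quad\text{in }\Omega\cap B_{1/2}(\bar z).
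\]
Up to a rigid motion, $\omega$ is a fixed function, and it tends to zero at $\bar z$. Hence $\dist(z_1,\partial\Omega)\ge c$.

By interior estimates, there is a universal $d\in(0,1)$ such that $B_d(z_1)\subset\Omega$ and, in this disk,
\[
u\ge\tfrac18,\qquad\tfrac14r_0\le q\le C,\qquad|D^2u|\le C,\qquad|n-n(z_1)|\le\tfrac12 .
\]
In particular, $b=q^2\bigl(q^{-1}-(q^2+2u)^{-1/2}\bigr)$ satisfies $b\ge c$ and $|\nabla b|\le C$.

The coefficient $a=z\cdot\tau$ needs more care, because $|z|$ may be large. By \eqref{star} and \eqref{K}, $0<z_1\cdot n(z_1)\le2$. So $|z\cdot n|\le3+\frac12|z|$ in $B_d(z_1)$. Together with $|z|\le|z\cdot n|+|a|$, this gives $|z|\le6+2|a|$. Hence
\[
|\nabla a|=\bigl|\tau-(z\cdot n)\nabla\theta\bigr|\le C(1+|a|).
\]
Now \eqref{lapK} yields $|\Delta K|\le C|\nabla K|$ in $B_d(z_1)$. Thus $K-1$ is a positive solution of an equation $\Delta v+\mathbf b\cdot\nabla v=0$ with $|\mathbf b|\le C$. The Harnack inequality and the interior $W^{2,p}$ estimate \cite[Theorems 8.20 and 9.11]{GT} give
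\[
|\nabla K(z_1)|\le C\bigl(K(z_1)-1\bigr).
\]
The other two bounds follow from \eqref{gradK} and \eqref{Ptheta}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{Thm2}]
We have $\lambda_{\max}(D^2u(0))=-\alpha$, so we may assume that $\alpha\le\alpha_0$. Let $\sigma(t)$, $t\ge0$, solve $\sigma'=\tau(\sigma)$ with $\sigma(0)=z_*$. It runs with unit speed along the compact regular level curve $\{u=u(z_*)\}$. Write $K(t)$, $q(t)$ and $\theta(t)$ for the values along $\sigma$, with $\theta$ chosen continuous. Let $[0,t_*]$ be the maximal interval on which
\begin{equation}\label{three}
K(t)\le2,\qquad q(t)\ge\tfrac12r_0,\qquad|\theta(t)-\theta(0)|\le1 .
\end{equation}
On this interval $\sigma'(t)\cdot\sigma'(0)\ge\cos1>\frac12$. Hence $t_*\le2\diam(\Omega)$.

Lemma \ref{lem-harnack} applies on $[0,t_*]$. By Lemma \ref{lem-local} and Gronwall's inequality, $K(t)-1\le C\alpha e^{Ct}$. Since $u$ is constant along $\sigma$, we have $qq'=P'$. Integrating \eqref{harnack}, we obtain
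\[
K(t)-1+|q(t)-q(0)|+|\theta(t)-\theta(0)|\le C\alpha e^{Ct}\quad\text{on }[0,t_*].
\]
At $t=t_*$ one of the inequalities in \eqref{three} is an equality, so the left-hand side is at least $r_0/4$. Therefore
\[
\alpha\ge c\,e^{-Ct_*}\ge c\,e^{-2C\diam(\Omega)} .
\]
Finally, comparison with an inscribed disk gives $\frac14\inrad(\Omega)^2\le M=\frac12$. Hence $\diam(\Omega)\le\sqrt2\,\diam(\Omega)/\inrad(\Omega)$, and \eqref{stein} follows.
\end{proof}

\appendix

\section{Construction of the domains in Theorem \ref{Thm3}}\label{appA}

As in \cite{GG}, we add a small harmonic polynomial to the torsion function of a strip.

\begin{proof}[\bf Proof of Theorem \ref{Thm3}]
For $\beta\in\{0,1\}$ and small $\eps>0$, let
\begin{align*}
u_\beta&:=\frac{1-y^2}2-\eps\re\bigl(z^4-2\beta z^2\bigr)\\
&\phantom{:}=\frac12-\eps\bigl(x^4-2\beta x^2\bigr)-y^2\Bigl(\frac12-6\eps x^2+2\beta\eps+\eps y^2\Bigr).
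\end{align*}
Then $-\Delta u_\beta=1$. On the rectangle $Q:=\{|x|\le\eps^{-1/4},\ |y|\le2\}$ we have, uniformly,
\begin{align*}
u_\beta&=\tfrac12\bigl(1-y^2-2\eps x^4\bigr)+O(\eps^{1/2}),&\partial_xu_\beta&=O(\eps^{1/4}),\\
-z\cdot\nabla u_\beta&=y^2+4\eps x^4+O(\eps^{1/2}),&\partial_yu_\beta&=-y\bigl(1+O(\eps^{1/2})\bigr).
\end{align*}
In particular, $u_\beta<0$ on $\partial Q$. At the zeros of $u_\beta$ in $Q$ we have $y^2+2\eps x^4=1+O(\eps^{1/2})$, and hence
\begin{equation}\label{ex}
-z\cdot\nabla u_\beta\ge1-C\eps^{1/2},\qquad|\nabla u_\beta|\le1+C\eps^{1/2}.
\end{equation}
Thus $\Omega_\beta:=Q\cap\{u_\beta>0\}$ is a smooth star-shaped domain with torsion function $u_\beta$.

The critical points of $u_\beta$ are the points $(x,0)$ with $x^3=\beta x$, and $\max u_\beta=\frac12+\beta\eps$. For each critical point $z_0$ we have $|z_0\cdot\nabla u_\beta|\le C\eps^{1/4}$ in $Q$. By \eqref{ex},
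\[
(z-z_0)\cdot\nu\ge1-C\eps^{1/4}>(1-\delta)\sqrt{2\max u_\beta}\quad\text{on }\partial\Omega_\beta
\]
if $\eps$ is small.

For $\beta=0$, the origin is the only critical point, and $D^2u_0(0)=\operatorname{diag}(0,-1)$. For $\beta=1$, both $(1,0)$ and $(-1,0)$ are global maximum points. The set $\{u_1>\frac12\}$ contains them and does not meet the $y$-axis, so it is disconnected.
\end{proof}

\section{Proof of Lemma \ref{lem-cara}}\label{appB}

The argument is a compactness version of the Wiman--Valiron method; compare \cite{Hay}.

\begin{proof}[\bf Proof of Lemma \ref{lem-cara}]
We may take $r=\frac12$. If the lemma is false, there are holomorphic functions $w_j$ in $B_1$ satisfying \eqref{almost}, with $\mu_j(\frac12)=1$ and $w_j(0)\to0$.

Suppose first that $\mu_j(\frac34)$ is bounded along a subsequence. A further subsequence converges locally uniformly in $B_{3/4}$ to a function $w\not\equiv0$ with $w(0)=0$, and $w$ satisfies \eqref{almost} there. Near the origin, $w=Az^k(1+O(z))$ with $A\ne0$ and $k\ge1$. So
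\[
\min_{|z|=t}\re w=-(1+o(1))\,\mu(t)\quad\text{as }t\to0,
\]
which contradicts \eqref{almost}.

Hence $\mu_j(\frac34)\to\infty$. By the three circles theorem, $\phi_j(s):=\log\mu_j(e^s)$ is convex on $(-\infty,0)$. Let $\lambda_j$ be its right derivative, and put $s_0:=\log\frac34$. Then $N_j:=\lambda_j(s_0)\to\infty$. Set $R_j:=N_j^{1/3}$. For fixed large $j$, define $s_{k+1}:=s_k+2R_j/\lambda_j(s_k)$, and stop at the first $k$ for which
\begin{equation}\label{stop}
\lambda_j(s_{k+1})\le\bigl(1+R_j^{-1}\bigr)\lambda_j(s_k).
\end{equation}
Until then $\lambda_j(s_k)\ge N_j(1+R_j^{-1})^k$. So the steps add up to at most $2R_j(R_j+1)/N_j=o(1)$, and all the points stay below $\log\frac78$. Since $\lambda_j(\log\frac78)$ is finite, the process does stop.

For this $k$, let $\Lambda_j:=\lambda_j(s_k)$ and $\sigma_j:=\frac12(s_k+s_{k+1})$. Choose $z_j$ with $|z_j|=e^{\sigma_j}$ and $|w_j(z_j)|=\mu_j(e^{\sigma_j})$, and define
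\[
\psi_j(\zeta):=\frac{w_j\bigl(z_je^{\zeta/\Lambda_j}\bigr)}{\mu_j(e^{\sigma_j})},\qquad|\re\zeta|<R_j .
\]
By \eqref{stop}, $\phi_j(\sigma_j+t/\Lambda_j)-\phi_j(\sigma_j)\to t$ locally uniformly in $t\in\R$. Hence a subsequence of $\psi_j$ converges to an entire function $\psi$ with $|\psi(\zeta)|\le e^{\re\zeta}$ and $|\psi(0)|=1$. By Liouville's theorem, $\psi(\zeta)=\psi(0)e^\zeta$. So $\psi$ takes the value $-1$ on the imaginary axis. But \eqref{almost} gives $\re\psi\ge-\frac12$ on that axis, a contradiction.
\end{proof}

\end{document}
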